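\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\def\a{\alpha} \def\b{\beta} \def\d{\delta} \def\e{\varepsilon}
\def\k{\kappa} \def\l{\lambda} \def\s{\sigma} \def\z{\zeta}
\def\E{\mathbb{E}} \def\Pr{\mathbb{P}} \def\dd{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pto}{\xrightarrow{\ \Pr\ }}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Short proofs for random optimization under color constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bennett, Frieze and Pegden found the limiting cost of the cheapest spanning tree with at most $\a n$ red edges in a randomly weighted and randomly two-colored complete graph. We give a short proof of their theorem. The costs and colors are generated in such a way that an ordinary random minimum spanning tree is optimal for its number of red edges. We also shorten the proofs of their theorems on paths and tours, prove their conjecture on the expected cost of a path, and show that their formula for assignments is incorrect when $\a$ is small.
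\end{abstract}

\section{Introduction}
Give the edges $e$ of a complete graph independent random costs $X_e$, and independently color each edge red or blue by a fair coin. For a set of edges $S$, let $C(S)$ be its total cost and $R(S)$ its number of red edges. Bennett, Frieze and Pegden \cite{BFP} asked how much an upper bound on $R(S)$ adds to the cost of an optimal tree, path, matching or tour. Our main aim is a simpler proof of their theorem on trees. We then take up the other three problems, numbering the theorems as in \cite{BFP}. No result of that paper is used in our proofs.

Limits are taken as $n\to\infty$ with $\a$ fixed, and w.h.p.\ means with probability tending to 1. Bounds on $R(S)$ are taken to be integers. If an instance has no feasible solution we set its optimum equal to $n$. For trees and matchings this happens with probability $e^{-\Omega(n)}$, since the blue edges alone almost always contain a solution.

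\subsection{Spanning Trees}
Here the graph is $K_n$ and the costs are uniform on $[0,1]$. Put $f(0)=1$, and for $x>0$ let
\begin{equation}\label{f}
f(x)=\frac1x\sum_{k\ge1}\frac{k^{k-2}}{k!}(xe^{-x})^k=\frac yx\Big(1-\frac y2\Big),
\end{equation}
where $y\in(0,1]$ solves $ye^{-y}=xe^{-x}$. The second equality is the classical formula for the generating function of labeled trees \cite[Section II.5]{FS}. For $x\le1$ we have $y=x$ and $f(x)=1-x/2$, and for $x\geq 1$ the root $y$ decreases to 0. So $f$ decreases continuously and strictly from 1 to 0.

\begin{theorem}\label{th1}
Let $0<\a\le1/2$, and let $Z_\a=Z_\a(MST)$ be the least cost of a spanning tree with at most $\a n$ red edges. Define $\psi$ by $f(\psi)=2\a$. Then
\begin{equation}\label{main}
\E Z_\a\to\z(3)+\int_0^\psi f(x)\dd x-2\a\psi,
\end{equation}
and $Z_\a\sim\E Z_\a$ w.h.p. For $\a\geq1/4$ the limit equals $\z(3)+(1-2\a)^2$.
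\end{theorem}

For $\a<1/2$ this is Theorem 1 of \cite{BFP}. The proof there adds a penalty to the red edges and maximizes the resulting dual function, a method that Frieze and Tkocz \cite{FT} had applied to a random budget constraint. It appeals to the matroid intersection theorem of Edmonds and a theorem of Geoffrion to exclude a duality gap. It then bounds the optimal penalty, and uses Talagrand's inequality, a truncation and a grid to get concentration for all penalties at once.

We keep the penalty, and need none of these steps. The observation is that, given the penalized costs, the colors of the relevant edges are either forced or fair coins. So we can count the red edges of the penalized optimum directly, and two fixed penalties trap $Z_\a$ from above and below. Our coupling can be seen as a pointwise version of the substitution by which the expected dual function is computed in \cite{BFP}.

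That a penalized optimum solves a constrained problem is an old principle \cite{Ev}; for the deterministic red/blue tree problem see Gabow and Tarjan \cite{GT}. Expressing tree costs through component counts is also standard \cite{F85,J95}.

\subsection{Paths}
Now the graph is the complete graph or digraph on $[n]$, and the costs are exponential with mean 1. For $0<\a<1/2$ put
\[
h(\eta)=\frac\eta2+\a\log\Big(\frac\eta{2\a}\Big)+\a-1.
\]
This function increases to infinity and $h(2\a)<0$, so it has a unique zero $\l$, and $\l>2\a$.

\begin{theorem}\label{th2}
Let $Z_\a=Z_\a(SP)$ be the least cost of a path from 1 to 2 with at most $\a\log n$ red edges. Then $Z_\a\sim\l\log n/n$ w.h.p., and $\E Z_\a\sim\l\log n/n$.
\end{theorem}

The first assertion is proved in \cite{BFP} by comparing Dijkstra's algorithm with a colored Yule process, and the second is conjectured there. We replace the branching process by one second moment calculation, with weights modeled on the martingale of \cite{BFP}. Second moment arguments for uncolored paths appear in \cite{ABL,EGHN}.

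\subsection{Assignments}
Take $K_{n,n}$ with exponential costs of mean 1, and let $Z_\a(PM)$ be the least cost of a perfect matching with at most $\a n$ red edges, $0<\a<1/2$. Theorem 3 of \cite{BFP} asserts that $\E Z_\a(PM)$ tends to
\[
V(\a)=\frac{\pi^2}3+\int_0^1\frac{e^{-\psi x/2}\log(1-x)}x\dd x-\a\psi,
\]
where now $\psi>0$ is defined by
\begin{equation}\label{psiPM}
\frac{e^{-\psi/2}}{\psi}\int_0^{\psi/2}\frac{e^x-1}x\dd x=\a.
\end{equation}
This cannot hold for all $\a$.

\begin{theorem}\label{th3}
If $0<\a\le10^{-3}$ then
\[
\liminf_{n\to\infty}\E Z_\a(PM)\ge\frac{\pi^2}3-4\a\Big(1+\log\frac1\a\Big)>\frac{\pi^2}3-2\sqrt\a\ge V(\a).
\]
\end{theorem}

The step of \cite{BFP} that appears to fail treats the costs at the last left vertex of an optimal augmenting path as having their unconditioned law, although these costs helped to select that vertex. We do not determine the correct limit.

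\subsection{Asymmetric Traveling Salesperson Problem}
View the edges of $K_{n,n}$ as ordered pairs $(i,j)\in[n]^2$. Perfect matchings become permutations, and tours are the permutations with one cycle. Let $Z_\a(ATSP)$ be the least cost of a tour with at most $\a n$ red edges. The last theorem of \cite{BFP} is unaffected by Theorem \ref{th3}.

\begin{theorem}\label{th4}
For $0<\a<1/2$ we have $Z_\a(ATSP)\sim Z_\a(PM)$ w.h.p.
\end{theorem}

Like \cite{BFP}, we use the patching method of Karp \cite{Karp} and hold the expensive edges in reserve. We apply it directly to the optimal matching, so no relaxation has to be solved or rounded. Other cost distributions are treated in Section \ref{general}.

\section{Proof of Theorem \ref{th1}}
Let $U_e$, $e\in E(K_n)$, be independent and uniform on $[0,1]$. Let $T$ be the minimum spanning tree for these weights, and $U(T)$ its weight. Frieze's theorem \cite{F85} states that
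\begin{equation}\label{frieze}
U(T)\pto\z(3)\quad\text{and}\quad\E U(T)\to\z(3).
\end{equation}
Let $G_u$ be the graph of edges with $U_e\le u$, and let $\k(u)$ be its number of components. By Kruskal's algorithm, $T$ has exactly $\k(u)-1$ edges with $U_e>u$. The only other input is the component count of Erd\H os and R\'enyi \cite{ER}, whose proof we recall.

\begin{lemma}\label{components}
For fixed $x>0$, $\ \E\,|\k(x/n)/n-f(x)|\to0$.
\end{lemma}
\begin{proof}
If $K$ is the order of the component of vertex 1, then $\E\k(x/n)/n=\E(1/K)$. For fixed $k$, Cayley's formula gives $\Pr(K=k)\to k^{k-1}x^{k-1}e^{-kx}/k!$, since components with a cycle contribute $O(1/n)$. The values $K>k$ contribute at most $1/k$ to $\E(1/K)$, so $\E(1/K)\to f(x)$. Resampling one edge changes $\k(x/n)$ by at most 1, and with probability at most $2x/n$. The variance of $\k(x/n)$ is therefore $O(n)$, by the Efron--Stein inequality.
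\end{proof}

\subsection{A coupling}
Fix $0<p\le1/2$. Generate the color and cost of each edge from $U_e$ and an independent fair coin, as follows.
\[
\begin{array}{l|c|c}
&\text{color}&X_e\\ \hline
U_e\le p&\text{blue}&2U_e\\
p<U_e\le1-p,\ \text{heads}&\text{blue}&U_e+p\\
p<U_e\le1-p,\ \text{tails}&\text{red}&U_e-p\\
U_e>1-p&\text{red}&2U_e-1
\end{array}
\]
The four rows give $X_e$ density $1/2$ on $[0,2p]$, $[2p,1]$, $[0,1-2p]$ and $[1-2p,1]$ respectively. So for every $p$ this is exactly the model of Theorem \ref{th1}. In all four rows,
\begin{equation}\label{key}
X_e+2p\,\one_{\{e\text{ red}\}}=U_e+\min\{U_e,p\}+(U_e-1+p)^+.
\end{equation}
The right side is an increasing function of $U_e$, and a minimum spanning tree depends only on the order of the weights. Hence $T$ minimizes $C(S)+2pR(S)$ over all spanning trees $S$. In particular, no tree with at most $R(T)$ red edges is cheaper than $T$. Thus
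\begin{equation}\label{sandwich}
Z_\a\ge C(T)\ \text{ if }R(T)\ge\a n,\qquad Z_\a\le C(T)\ \text{ if }R(T)\le\a n.
\end{equation}

\subsection{Analysis of $T$}
Take $p=x/n$ with $x>0$ fixed. The graph $G_{1/2}$ is connected with probability $1-e^{-\Omega(n)}$, and then no edge of $T$ falls in the last row of the table. As $T$ does not depend on the coins, $R(T)$ is then distributed as $Bin(\k(p)-1,1/2)$ given the $U_e$. Moreover, summing \eqref{key} over $T$ gives
\[
C(T)=U(T)+\int_0^p(\k(u)-1)\dd u-2pR(T).
\]
Substitute $u=s/n$. By \eqref{frieze}, Lemma \ref{components} and bounded convergence,
\[
\frac{R(T)}n\pto\frac{f(x)}2,\qquad C(T)\pto g(x):=\z(3)+\int_0^xf(s)\dd s-xf(x).
\]
If $x>\psi$ then $f(x)/2<\a$, and \eqref{sandwich} gives $Z_\a\le g(x)+o(1)$ w.h.p. If $x<\psi$ it gives $Z_\a\ge g(x)-o(1)$ w.h.p. (When $\psi=0$, use instead that $Z_\a$ is at least the unconstrained optimum.) The law of $Z_\a$ does not depend on $x$, and $g$ is continuous. Letting $x\to\psi$ shows that $Z_\a\pto g(\psi)$, which is the right side of \eqref{main}.

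\subsection{Expectation}
Use the coupling with $p=1/2$. If $G_{1/2}$ is connected then $T$ is entirely blue and costs $2U(T)$. Therefore
\[
0\le Z_\a\le2U(T)+n\,\one_{\{G_{1/2}\text{ disconnected}\}}.
\]
By \eqref{frieze} the right side tends to $2\z(3)$ in probability and in expectation, so it is uniformly integrable. Hence $\E Z_\a\to g(\psi)$. Since $g(\psi)\ge\z(3)>0$, we also have $Z_\a\sim\E Z_\a$ w.h.p. Finally, if $\a\ge1/4$ then $\psi=2(1-2\a)\le1$ and $g(\psi)=\z(3)+\psi^2/4=\z(3)+(1-2\a)^2$. \qed

\section{Proof of Theorem \ref{th2}}
Write $\ell=\log n$. The argument is the same for graphs and digraphs.

\subsection{A lower bound}
As in \cite{BFP}, we use the first moment. Fix $\eta\in(2\a,\l)$, and put $z=2\a/\eta<1$ and $\b=(1+z)/2$. A given path with $k$ edges costs at most $t$ with probability at most $t^k/k!$. Independently, it has at most $\a\ell$ red edges with probability at most $z^{-\a\ell}\b^k$, by Markov's inequality for $z^{R}$. So
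\[
\Pr\Big(Z_\a\le\frac{\eta\ell}n\Big)\le\sum_{k\ge1}n^{k-1}\frac{(\eta\ell/n)^k}{k!}z^{-\a\ell}\b^k\le n^{-1-\a\log z+\b\eta}=n^{h(\eta)}\to0.
\]

\subsection{An upper bound}
Fix $\eta>\l$ and $\e>0$. The function $H(z)=\frac\eta2(1+z-z\log z)-1$ equals $h(\eta)>0$ at $z=2\a/\eta$. So we can fix $0<z<2\a/\eta$ with $H(z)>0$. Put $\b=(1+z)/2$, $k=\lceil\b\eta\ell\rceil$ and $m=\lceil\sqrt\ell\,\rceil$.

Split $[n]\setminus\{1,2\}$ into two halves and expose the edges at 1 and 2. W.h.p.\ the first half contains an $m$-set $A$ of vertices reached from 1 by blue edges of cost at most $5m/n$. Likewise the second half contains an $m$-set $B$ joined to 2 by such edges. Condition on this. Consider the $k$-edge paths from $A$ to $B$ whose interior avoids $A\cup B\cup\{1,2\}$. Their edges are unexposed, and their number is $N\sim m^2n^{k-1}$. Define
\[
w_e=n\,z^{\one_{\{e\text{ red}\}}}e^{-(\b n-1)X_e},\qquad w_P=\prod_{e\in P}w_e.
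\]
Then
\[
\E w_e=1,\qquad\s:=\E w_e^2=\frac{n^2(1+z^2)}{2(2\b n-1)}\le(1+o(1))\frac n2.
\]
Call $P$ \emph{good} if $R(P)\le\a\ell$, $C(P)\le(\eta+\e)\ell/n$ and $w_P\le n^{k-1}$. It suffices to find a good path w.h.p., since its two blue end edges add only $o(\ell/n)$ to the cost. We apply Chebyshev's inequality to
\[
Y=\frac1N\sum_Pw_P\one_{\{P\text{ good}\}}.
\]

Under the probability measure $w_P\dd\Pr$ the edges of $P$ are independent. Each is red with probability $z/(2\b)$ and has an exponential cost of rate $\b n$. By the law of large numbers, $R(P)/\ell\to\eta z/2<\a$ and $nC(P)/\ell\to\eta$ in probability under this measure. Consequently $w_P=n^{k-1-H(z)+o(1)}$. So $P$ is good with probability tending to 1 under this measure, which says that $\E Y\to1$.

The diagonal terms of $\E Y^2$ total at most $n^{k-1}/N\to0$. For $P\ne Q$ we have $\E w_Pw_Q=\s^{|P\cap Q|}$, where $|P\cap Q|$ counts common edges. It remains to show that for fixed $P$ and a uniformly random path $Q=(v_0,\dots,v_k)$,
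\begin{equation}\label{overlap}
\E_Q\big(\s^{|P\cap Q|}\one_{\{Q\ne P\}}\big)\le1+o(1).
\end{equation}
The maximal runs of common edges occupy disjoint intervals $I$ of the positions $0,\dots,k$ of $Q$. If $Q\ne P$ then no interval contains both 0 and $k$. Let $r=r(I)\ge1$ be the number of edges in $I$, and let $n'=n-2m-2-k$. Prescribing an end of $Q$ costs a factor $1/m$ in probability, and prescribing an interior vertex costs a factor at most $1/n'$. A run through an end of $Q$ must be the corresponding end segment of $P$. Any other run is one of at most $2k$ oriented segments of $P$. So a given family of intervals occurs with probability at most $\prod_Iq_I$, where
\[
q_I=\frac1{m(n')^{r}}\ \text{ if $I$ contains $0$ or $k$},\qquad q_I=\frac{2k}{(n')^{r+1}}\ \text{ otherwise}.
\]
For large $n$ we have $\s\le2n'/3$. Summing over families bounds the left side of \eqref{overlap} by
\[
\prod_I\big(1+q_I\s^{r(I)}\big)\le\exp\bigg\{\Big(\frac2m+\frac{2k^2}{n'}\Big)\sum_{r\ge1}\Big(\frac23\Big)^r\bigg\}=1+o(1).
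\]
Hence the variance of $Y$ tends to 0, and $Y>0$ w.h.p.

\subsection{Expectation}
It is enough to prove $\E Z_\a^2=O(\ell^2/n^2)$, since then $nZ_\a/\ell$ is uniformly integrable. We follow Janson \cite{J99}, as adapted to random subgraphs in \cite{FPST}. By Hoeffding's inequality and a union bound, with probability $1-e^{-\Omega(n)}$ at least $j(n-j)/4$ blue edges leave every set of $j$ vertices, for all $j$. Fix such a coloring and run Dijkstra's algorithm from vertex 1 on the blue edges. Given the past, the $j$th increment of distance is exponential with rate at least $j(n-j)/4$. By Minkowski's inequality, the blue distance from 1 to 2 has $L^2$ norm at most
\[
\sum_{j<n}\frac{4\sqrt2}{j(n-j)}=O(\ell/n).
\]
This distance bounds $Z_\a$. For the remaining colorings, use $Z_\a\le X_{12}$. \qed

\section{Proof of Theorem \ref{th3}}
We use the formula conjectured by Coppersmith and Sorkin \cite{CS} and proved in \cite{LW,NPS}. In $K_{n,n}$ with independent exponential costs of mean 1, the cheapest matching with $k$ edges has expected cost
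\[
c_k=\sum_{i,j\ge0,\ i+j<k}\frac1{(n-i)(n-j)},\qquad\text{and}\qquad c_n=\sum_{i=1}^n\frac1{i^2}.
\]
Take $k=(1-\a)n$. Grouping the terms by $s=n-i-j$ gives
\[
c_n-c_k=\sum_{s=1}^{\a n}\frac2{n+s}\sum_{a=s}^n\frac1a\le\frac2n\sum_{s=1}^{\a n}\Big(\frac1s+\log\frac ns\Big)\to2\a\Big(1+\log\frac1\a\Big).
\]
Now $\Pr(e\text{ is blue},\,X_e\le x)=(1-e^{-x})/2\le1-e^{-x/2}$. So there are independent exponentials $X'_e$ of mean 2 with $X'_e\le X_e$ on every blue edge. Let $Y$ be the least $X'$-cost of a matching with $k$ edges. A feasible perfect matching contains $k$ blue edges, so $Z_\a(PM)\ge Y$ on feasible instances. Since $\E Y^2=O(n^2)$, the infeasible instances contribute $o(1)$ to $\E Y$. Thus $\E Z_\a(PM)\ge2c_k-o(1)$, which gives the first inequality.

The second inequality says that $2\sqrt\a(1+\log(1/\a))<1$. This function increases on $(0,1/e)$ and is less than $0.51$ at $10^{-3}$.

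For the third, the integrand in \eqref{psiPM} is at least 1, so $e^{-\psi/2}\le2\a\le1/2$. Using $\log(1-x)\le-x$, we get
\[
\frac{\pi^2}3-V(\a)\ge\frac2\psi(1-e^{-\psi/2})+\a\psi\ge\frac1\psi+\a\psi\ge2\sqrt\a.\tag*{\qed}
\]

\section{Proof of Theorem \ref{th4}}
Put $\d=n^{-1/3}$ and $s=\lfloor\d n/6\rfloor$. Expose the edges of cost at most $3\d$, with their costs and colors. Call an edge \emph{cheap} if it is blue and costs at most $\d$. The following hold w.h.p.
\begin{enumerate}
\item[(a)] In each direction, every vertex has at least $2s$ cheap edges and at most $4\d n$ exposed edges.
\item[(b)] There is a cheap edge from any set of $s$ vertices to any set of $s$ vertices.
\end{enumerate}
Indeed, (a) follows from the Chernoff bounds, and (b) fails with probability at most $n^{2s}e^{-\d s^2/3}=o(1)$.

Suppose that $\pi$ is a permutation and $(u,\pi(u))$ is not cheap. By (a) there are disjoint $s$-sets $S,S'$ such that $(u,\pi(a))$ and $(b,\pi(u))$ are cheap for all $a\in S$, $b\in S'$. Neither set contains $u$. By (b) we can choose $a\in S$ and $b\in S'$ with $(a,\pi(b))$ cheap. These three cheap edges can replace the edges of $\pi$ leaving $u,a,b$. Repeating this exchange yields a blue permutation, so the instance is feasible. The exchange also shows that the optimal feasible permutation, from now on called $\pi$, has no edge of cost above $3\d$. So $\pi$ is determined by the exposed edges.

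The model is invariant under permuting the heads of the edges, so $\pi$ is uniformly distributed given feasibility. By Markov's inequality it has at most $\log^2n$ cycles w.h.p. Its longest cycle $K$ then has at least $n/\log^2n$ edges. Condition on exposed edges for which all this holds. The unexposed edges are independent, and each is blue with cost at most $4\d$ with probability at least $\d/3$.

Choose an edge $(a,b)$ in each cycle other than $K$. Call $(c,d)\in K$ a \emph{patch} for this cycle if $(a,d)$ and $(c,b)$ are blue and cost at most $4\d$. By (a), both are unexposed for all but $8\d n$ choices of $(c,d)$, and different choices involve different edges. So the number of patches dominates a binomial variable with mean $\Omega(n^{1/3}/\log^2n)$. W.h.p.\ every cycle has at least $\log^2n$ patches, and we can give the cycles distinct patches. For each cycle, replace $(a,b),(c,d)$ by $(a,d),(c,b)$. The result is a tour with no new red edges, so
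\[
Z_\a(PM)\le Z_\a(ATSP)\le Z_\a(PM)+8\d\log^2n.
\]
Finally, $Z_\a(PM)\ge\sum_i\min_jX_{ij}$, and this sum tends to 1 in probability. \qed

\section{General distributions}\label{general}
Let the costs be nonnegative with finite variance, and let their distribution function satisfy $F(x)\sim ax$ as $x\to0$, where $a>0$. Then Theorem \ref{th1} holds with the limit divided by $a$.

To see this, use the standard coupling in which the new costs are $F^{-1}(X_e)$ with $X_e$ uniform. With probability $1-e^{-\Omega(\sqrt n)}$, the blue edges with $X_e\le n^{-1/2}$ connect $K_n$. Any tree edge with $X_e>n^{-1/2}$ can then be exchanged for one of them, without increasing either cost or the number of red edges. So both optima are attained on edges with $X_e\le n^{-1/2}$, where $F^{-1}(X_e)\sim X_e/a$ uniformly. By the Cauchy--Schwarz inequality, the exceptional event contributes $o(1)$ to the expectations.

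The w.h.p.\ statements of Theorems \ref{th2} and \ref{th4} transfer in the same way, with new costs $F^{-1}(1-e^{-X_e})$ and with $\l/a$ in place of $\l$. This is because the optimal paths, the optimal matchings and the patched tour use only edges of cost $o(1)$.

\begin{thebibliography}{99}
\bibitem{ABL} L. Addario-Berry, N. Broutin and G. Lugosi, The longest minimum-weight path in a complete graph, arXiv:0809.0275.
\bibitem{BFP} P. Bennett, A. Frieze and W. Pegden, Expected cost in Combinatorial Optimization under color constraints, arXiv:2608.03608.
\bibitem{CS} D. Coppersmith and G. Sorkin, Constructive bounds and exact expectations for the random assignment problem, \emph{Random Structures and Algorithms} 15 (1999) 113--144.
\bibitem{EGHN} M. Eckhoff, J. Goodman, R. van der Hofstad and F. Nardi, Short paths for first passage percolation on the complete graph, arXiv:1211.4569.
\bibitem{ER} P. Erd\H os and A. R\'enyi, On the evolution of random graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960) 17--61.
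\bibitem{Ev} H. Everett, Generalized Lagrange multiplier method for solving problems of optimum allocation of resources, \emph{Operations Research} 11 (1963) 399--417.
\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.
\bibitem{F85} A. Frieze, On the value of a random minimum spanning tree problem, \emph{Discrete Applied Mathematics} 10 (1985) 47--56.
\bibitem{FPST} A. Frieze, W. Pegden, G. Sorkin and T. Tkocz, Minimum-weight combinatorial structures under random cost-constraints, arXiv:1910.08977.
\bibitem{FT} A. Frieze and T. Tkocz, A randomly weighted minimum spanning tree with a random cost constraint, arXiv:1905.01229.
\bibitem{GT} H. Gabow and R. Tarjan, Efficient algorithms for a family of matroid intersection problems, \emph{Journal of Algorithms} 5 (1984) 80--131.
\bibitem{J95} S. Janson, The minimal spanning tree in a complete graph and a functional limit theorem for trees in a random graph, \emph{Random Structures and Algorithms} 7 (1995) 337--355.
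\bibitem{J99} S. Janson, One, two and three times $\log n/n$ for paths in a complete graph with random weights, \emph{Combinatorics, Probability and Computing} 8 (1999) 347--361.
\bibitem{Karp} R. Karp, A patching algorithm for the nonsymmetric traveling-salesman problem, \emph{SIAM Journal on Computing} 8 (1979) 561--573.
\bibitem{LW} S. Linusson and J. W\"astlund, A proof of Parisi's conjecture on the random assignment problem, \emph{Probability Theory and Related Fields} 128 (2004) 419--440.
\bibitem{NPS} C. Nair, B. Prabhakar and M. Sharma, Proofs of the Parisi and Coppersmith--Sorkin random assignment conjectures, \emph{Random Structures and Algorithms} 27 (2005) 413--444.
\end{thebibliography}
\end{document}
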